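# A short proof of the Buraczewski–Damek limit theorems for branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z_n$ be a supercritical branching process in random environment, conditioned to survive. Buraczewski and Damek proved that the characteristic function of $\log Z_n$, divided by that of the associated random walk, converges exponentially fast together with its derivatives. They deduced a central limit theorem, Edgeworth expansions and a renewal theorem. We give a short, self-contained proof, in which one elementary inequality for the offspring generating function replaces the large deviation estimates. The proof also removes one of their two hypotheses and gives one more derivative.

## 1. Results

Let $Q_0,Q_1,\dots$ be i.i.d. random probability laws on $\{0,1,\dots\}$. Let $Z_0=1$. Given the environment $(Q_n)$, the $Z_n$ individuals of generation $n$ reproduce independently with law $Q_n$. Let $f_n$ be the generating function of $Q_n$, and put
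$$A_n=f_n'(1),\qquad X_n=\log A_n,\qquad S_n=X_0+\dots+X_{n-1}.$$
We write $Q,f,A,X$ for $Q_0,f_0,A_0,X_0$, and assume throughout that $0<\mu:=\mathbb EX<\infty$.

Put $Y=Z_1/A$. For $q\ge0$, our moment hypothesis is
$$\mathbb E\big[(1+|X|)^qY^p\big]<\infty\quad\text{for some }p\in(1,2].\tag{M$_q$}$$
Set $M=\mathbb E[Y^p\mid Q]$. Since $\mathbb E[Y\mid Q]=1$, we have $M\ge1$, so (M$_q$) implies $\mathbb E|X|^q<\infty$.

Let $\mathcal S=\{Z_n>0\text{ for all }n\}$. This event has positive probability (see Lemma 2), and $\mathbb P_{\mathcal S},\mathbb E_{\mathcal S}$ denote conditioning on it. Define
$$L_n=\log Z_n,\qquad \lambda(s)=\mathbb Ee^{isX},\qquad u_n(s)=\mathbb E_{\mathcal S}e^{isL_n},\qquad \phi_n=u_n/\lambda^n .$$

**Theorem 1 (main theorem).** *Assume* (M$_q$) *and let $K=\lfloor q\rfloor$. There are $\eta>0$, $\phi\in C^K[-\eta,\eta]$, $C<\infty$ and $\rho<1$ such that*
$$|\phi_n^{(j)}(s)-\phi^{(j)}(s)|\le C\rho^n\qquad(n\ge0,\ |s|\le\eta,\ 0\le j\le K).$$

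Let $\sigma^2=\operatorname{Var}X$, and let $\Psi$ and $\psi$ be the standard normal distribution function and density.

**Theorem 2.** *Assume* (M$_0$).

**(a)** *If $0<\sigma<\infty$, then $(L_n-n\mu)/(\sigma\sqrt n)$ converges in law to $N(0,1)$ under $\mathbb P_{\mathcal S}$.*

**(b)** *If $\lambda(s)\ne1$ for all $s\ne0$, then for every bounded interval $I$,*
$$\lim_{y\to\infty}\mathbb E_{\mathcal S}\,\#\{n:L_n\in y+I\}=|I|/\mu .$$

**(c)** *Let $r\ge3$ be an integer with $\mathbb E|X|^r<\infty$. Let $X$ be nonlattice, that is, $|\lambda(s)|<1$ for all $s\ne0$. If $r\ge4$, assume also Cramér's condition $\limsup_{|s|\to\infty}|\lambda(s)|<1$. Then, uniformly in $x$,*
$$\mathbb P_{\mathcal S}\Big(\frac{L_n-n\mu}{\sigma\sqrt n}\le x\Big)=\Psi(x)-\psi(x)\sum_{k=1}^{r-2}\frac{P_k(x)}{n^{k/2}}+o\big(n^{-(r-2)/2}\big).$$
*The polynomial $P_k$ is given by (9) below. It depends only on the first $k+2$ moments of $X$ and the first $k$ derivatives of $\phi$ at $0$. In particular,*
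$$P_1(x)=\frac b\sigma+\frac{\kappa_3}{6\sigma^3}(x^2-1),$$
*where $\kappa_3=\mathbb E(X-\mu)^3$ and $b=-i\phi'(0)=\lim_n(\mathbb E_{\mathcal S}L_n-n\mu)$.*

### Previous work

Suppose first that $Z_1\ge1$ almost surely. In this case Huang and Liu [8] proved the central limit theorem, and Grama, Liu and Miqueu [7] proved a Berry–Esseen bound. The first Edgeworth term was also obtained by Gao [6] and, with immigration and a third moment of $X$, by Huang, Zhang and Gao [9]. Here Jensen's inequality gives $\mathbb EZ_n^{-\delta}\le(\mathbb EZ_1^{-\delta})^n$. The main difficulty in the general case is to replace this bound when the population can decrease.

Buraczewski and Damek [4] treated the general case under two hypotheses:

- (H1), which is equivalent to (M$_q$) with $q>1$;
- (H2), which says that $Q(0)<\gamma$ almost surely for a constant $\gamma<1$.

Under these they proved Theorem 1 with $K=\lfloor q-1\rfloor$. This is their Proposition 2.1, which they describe as the main novelty of their paper. They deduced Theorem 2, with $r\le q-1$ in (c); see their Theorems 2.2, 2.3 and 2.5. We use the numbering of the arXiv version.

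Their proof rests on a theorem of Bansaye and Böinghoff [3] on small positive values, which is proved with Geiger's spine construction and random walk estimates. They strengthen it to a lower deviation bound by a path decomposition adapted from [2]. They then estimate several logarithmic moments and induct on the order of the derivative. The later extension to immigration by Zhao and Zhang [12] follows the same route and keeps (H2). I know of no other proof of Theorem 1 that allows extinction.

### What is new

The proof of Theorem 1 occupies Sections 2 and 3. About branching processes it uses only the Markov and branching properties.

- A contraction inequality (Lemma 1) and its iteration (Lemma 2) replace the theorem of [3] and the lower deviation argument of [4].
- A single estimate for general test functions (Lemma 3) replaces Lemmas 3.3–3.5 of [4] and the induction on derivatives. It also controls large frequencies, and it reduces the renewal theorem to a telescoping sum.

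The statements are stronger as well. We gain one derivative in Theorem 1 and need only the classical moment $\mathbb E|X|^r<\infty$ in Theorem 2(c). We never use (H2). For example, Poisson offspring with a lognormal mean violate (H2) but satisfy every (M$_q$), since $M=1+1/A$ for $p=2$.

Several ingredients are borrowed. Comparing $Z_{n+1}$ with $A_nZ_n$ and summing $\phi_{n+1}-\phi_n$ is the strategy of [4], inspired in part by [7]. The study of extinction through iterated random generating functions and the quotient $(1-f(t))/(1-t)$ goes back to [11, 1]. Products of derivatives along these iterates appear in [3]. The passage from Theorem 1 to Theorem 2(c) is the classical Cramér–Esseen method.

Below, $C<\infty$ and $\rho\in(0,1)$ are constants that do not depend on $n$ and may change from line to line.

## 2. A contraction inequality

**Lemma 1.** *Assume* (M$_0$). *There are $\varepsilon,\theta\in(0,1)$ such that $V(t)=(1-t)^{-\varepsilon}$ satisfies $\mathbb EV(f(0))<\infty$ and*
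$$\mathbb E\,(V\circ f)'(t)\le\theta\,V'(t)\qquad(0\le t<1).$$

The contraction comes from supercriticality near $t=1$, and from strict convexity away from $t=1$.

*Proof.* Let
$$g(t)=\frac{1-f(t)}{1-t}=\sum_{k\ge1}Q(k)\,(1+t+\dots+t^{k-1}).$$
This function is nondecreasing, with $g(0)=1-Q(0)\in(0,1]$ and $g(1-)=A$. Termwise comparison gives $f'\le g$ on $[0,1)$. The inequality is strict when $A>1$, because then $Q(k)>0$ for some $k\ge2$.

By Hölder's inequality, $1=\mathbb E[Y\mathbf 1_{Y>0}\mid Q]^p\le Mg(0)^{p-1}$. Therefore
$$\mathbb E\,g(0)^{-(p-1)}<\infty.\tag{1}$$
In particular $\log g(0)$ is integrable, and $\mathbb E\log g(t)\uparrow\mu$ as $t\uparrow1$. Fix $t_0<1$ with $\mathbb E\log g(t_0)>0$.

The function $t\mapsto\mathbb E[f'(t)/g(t)]$ is continuous on $[0,1)$ by bounded convergence. It is less than $1$ there, since $\mathbb P(A>1)>0$. Let $c<1$ be its maximum on $[0,t_0]$. For $0<\varepsilon<p-1$, the bounds $f'/g\le1$ and $g(0)\le1$ give
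$$\frac{\mathbb E(V\circ f)'(t)}{V'(t)}=\mathbb E\Big[\frac{f'(t)}{g(t)}\,g(t)^{-\varepsilon}\Big]\le
\begin{cases}c+\mathbb E\,g(0)^{-\varepsilon}-1,&t\le t_0,\\[2pt] \mathbb E\,g(t_0)^{-\varepsilon},&t\ge t_0.\end{cases}$$
Let $\varepsilon\downarrow0$. By (1) and dominated convergence, the first bound tends to $c$, and the second equals $1-\varepsilon\,\mathbb E\log g(t_0)+o(\varepsilon)$. So both are less than $1$ for small $\varepsilon$. Finally, $V(f(0))=g(0)^{-\varepsilon}$ is integrable by (1). ∎

**Lemma 2.** *Assume* (M$_0$). *Then $\mathbb P(\mathcal S)>0$ and*
$$\mathbb P(\mathcal S^c\mid Z_n)\le CZ_n^{-\varepsilon}\quad\text{on }\{Z_n>0\}.\tag{2}$$
*Moreover, for all $q\ge0$ and $\delta>0$ there are $C$ and $\rho$ such that*
$$\mathbb E\big[(1+L_n)^qZ_n^{-\delta};\,Z_n>0\big]\le C\rho^n.\tag{3}$$

*Proof.* Given the environment, $Z_n$ has generating function $F_n=f_0\circ\dots\circ f_{n-1}$. Write $F_{n+1}=f_0\circ\tilde F_n$, where $\tilde F_n$ is a copy of $F_n$ independent of $f_0$. The chain rule and Lemma 1 give
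$$\mathbb E(V\circ F_{n+1})'(t)=\mathbb E\big[(V\circ f_0)'(\tilde F_n(t))\,\tilde F_n'(t)\big]\le\theta\,\mathbb E(V\circ F_n)'(t).$$
Hence
$$\mathbb E(V\circ F_n)'(t)\le\theta^nV'(t)\qquad(0\le t<1).\tag{4}$$

Since $V'\ge\varepsilon$, it follows that $\mathbb EF_n'(t)\le\theta^n(1-t)^{-2}$. Take $t=1-1/N$ with real $N\ge1$. For $1\le z\le N$ we have $zt^{z-1}\ge t^{N-1}\ge1/e$. Thus
$$\mathbb P(1\le Z_n\le N)\le e\,\theta^nN^2 .$$
The choice $N=\theta^{-n/3}$ gives $\mathbb E[Z_n^{-\delta/2};Z_n>0]\le e\theta^{n/3}+\theta^{\delta n/6}$. This proves (3), because $(1+\log z)^q\le Cz^{\delta/2}$ for $z\ge1$.

Next, $F_{n+1}(0)=F_n(f_n(0))$, and $f_n$ is independent of $F_n$. Integrating (4) over $[0,f_n(0)]$ and averaging over $f_n$ gives
$$\mathbb EV(F_{n+1}(0))\le\mathbb EV(F_n(0))+\theta^n\,\mathbb EV(f(0)).$$
The sequence $F_n(0)$ increases to $\pi$, the extinction probability given the environment. By monotone convergence, $\mathbb E(1-\pi)^{-\varepsilon}<\infty$. In particular $\pi<1$ almost surely, so $\mathbb P(\mathcal S)>0$. Since $e^{-x}\le x^{-\varepsilon}$ for $x>0$, a population of $z\ge1$ individuals dies out with probability
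$$\mathbb E\pi^z\le\mathbb Ee^{-z(1-\pi)}\le z^{-\varepsilon}\,\mathbb E(1-\pi)^{-\varepsilon}.$$
The Markov property now gives (2). ∎

## 3. One step of the process, and the proof of Theorem 1

Assume (M$_q$) and put $w(x)=(1+|x|)^q$, so that $w(x+y)\le w(x)w(y)$. On $\{Z_n>0\}$ we have $0\le L_n\le|S_n|+\log^+(Z_ne^{-S_n})$, and $\mathbb E[Z_ne^{-S_n}]=1$. Hence $\mathbb E[w(L_n);Z_n>0]<\infty$.

For a continuous function $h$ with $|h|\le Cw$, define
$$Th(x)=\mathbb Eh(x+X),\qquad D_n(h)=\mathbb E_{\mathcal S}\,h(L_{n+1})-\mathbb E_{\mathcal S}\,Th(L_n).$$
Thus $D_n$ compares one step of $L_n$ with one step of the random walk.

**Lemma 3.** *There are $C$ and $\rho$ such that $|D_n(h)|\le C\rho^n$ for all $n$ and all $h\in C^1(\mathbb R;\mathbb C)$ with $|h|\le w$ and $|h'|\le w$.*

*Proof.* Set $h(\log0)=0$. For every integer $k\ge0$ and real $a>0$, we claim that
$$|h(\log k)-h(\log a)|\le C\,w(\log a)\,|k/a-1|.\tag{5}$$
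On $[1/2,\infty)$, the derivative of $x\mapsto h(\log a+\log x)$ has modulus at most $w(\log a)\,w(\log x)/x\le Cw(\log a)$. This proves (5) when $k\ge a/2$. If $k<a/2$, then either $k=0$ or $0\le\log k\le\log a$. The left side of (5) is then at most $2w(\log a)$, while $|k/a-1|\ge1/2$. This proves the claim.

Given $Q$, let $\bar Y_z$ be the average of $z\ge1$ independent copies of $Y$. Split each copy as $Y\mathbf 1_{Y\le\ell}+Y\mathbf 1_{Y>\ell}$, where $\ell=z^{1/3}$. The first part has conditional variance at most $\ell$, and the second has conditional mean at most $M\ell^{1-p}$. Therefore
$$\mathbb E\big[|\bar Y_z-1|\;\big|\;Q\big]\le\sqrt{\ell/z}+2M\ell^{1-p}\le3Mz^{-(p-1)/3}.\tag{6}$$

On $\{Z_n>0\}$, apply (5) with $k=Z_{n+1}$ and $a=A_nZ_n$. Given $Z_n=z$ and $Q_n$, the ratio $k/a$ is an average as in (6). Since $Q_n$ is independent of $Z_n$, we obtain
$$\begin{aligned}
&\big|\mathbb E[h(L_{n+1});Z_{n+1}>0]-\mathbb E[Th(L_n);Z_n>0]\big|\\
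&\qquad\le C\,\mathbb E[w(X)M]\;\mathbb E\big[w(L_n)Z_n^{-(p-1)/3};Z_n>0\big]\le C\rho^n,
\end{aligned}\tag{7}$$
by (M$_q$) and (3).

Finally, $|h|$ and $|Th|$ are at most $Cw$, and (2) and (3) give, for every $n$,
$$\mathbb E[w(L_n);\,Z_n>0,\ \mathcal S^c]\le C\,\mathbb E[w(L_n)Z_n^{-\varepsilon};Z_n>0]\le C\rho^n.$$
So both events on the left of (7) may be replaced by $\mathcal S$ at a cost of $C\rho^n$. Dividing by $\mathbb P(\mathcal S)$ finishes the proof. ∎

**Proof of Theorem 1.** Put $R_n=u_{n+1}-\lambda u_n$. The functions $u_n$ and $\lambda$ are $C^K$, because the corresponding laws have finite $q$-th moments. Differentiating under the expectation gives $R_n^{(j)}(s)=D_n(h)$ with $h(x)=(ix)^je^{isx}$. For $j\le K$ we have $|h|\le w$ and $|h'|\le(K+|s|)w$. By Lemma 3,
$$|R_n^{(j)}(s)|\le C(1+|s|)\rho^n\qquad(s\in\mathbb R,\ 0\le j\le K).\tag{8}$$

With this $\rho$, choose $\eta>0$ such that $|\lambda|\ge\rho^{1/2}$ on $[-\eta,\eta]$. On this interval, the derivatives of $\lambda^{-n-1}$ of order at most $K$ are bounded by $C(n+1)^K\rho^{-n/2}$. Since $\phi_{n+1}-\phi_n=\lambda^{-n-1}R_n$, Leibniz's rule gives
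$$\|\phi_{n+1}-\phi_n\|_{C^K[-\eta,\eta]}\le C(n+1)^K\rho^{n/2}.$$
Hence $\phi_n$ converges exponentially fast in the Banach space $C^K[-\eta,\eta]$. ∎

## 4. Proof of Theorem 2

Besides the central limit theorem for $S_n$, we use two textbook results.

**Blackwell's theorem** [5, §XI.9]. If $0<\mu<\infty$ and $\lambda(s)\ne1$ for $s\ne0$, then the measure $U=\sum_{n\ge0}\mathbb P(S_n\in\cdot)$ is locally finite. For every bounded interval $I$, $U(y+I)$ tends to $|I|/\mu$ as $y\to+\infty$ and to $0$ as $y\to-\infty$. In particular $\sup_yU(y+I)<\infty$.

**Esseen's inequality** [10, Ch. V, §1]. Let $F$ be a distribution function with characteristic function $\chi$. Let $G$ be a real $C^1$ function with $G'$ integrable, $G(-\infty)=0$ and $G(+\infty)=1$, and put $\gamma(t)=\int e^{itx}G'(x)\,dx$. There is an absolute constant $c_0$ such that, for all $\tau>0$,
$$\sup|F-G|\le c_0\int_{-\tau}^{\tau}\frac{|\chi(t)-\gamma(t)|}{|t|}\,dt+\frac{c_0\sup|G'|}{\tau}.$$

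### (a) The central limit theorem

Under $\mathbb P_{\mathcal S}$, the characteristic function of $(L_n-n\mu)/(\sigma\sqrt n)$ is
$$\chi_n(t)=u_n(s)e^{-in\mu s},\qquad s=\frac t{\sigma\sqrt n}.$$
For fixed $t$ and large $n$, this equals $\phi_n(s)\cdot\lambda(s)^ne^{-in\mu s}$. The first factor tends to $\phi(0)=1$ by Theorem 1. The second tends to $e^{-t^2/2}$ by the central limit theorem for $S_n$. ∎

### (b) The renewal theorem

Let $v\ge0$ be a $C^1$ function with compact support, and put
$$h(x)=\sum_{n\ge0}T^nv(x)=\int v(x+t)\,U(dt).$$
By Blackwell's theorem, $h$ is $C^1$, both $h$ and $h'$ are bounded, $h(+\infty)=0$, and $h(-\infty)=\mu^{-1}\int v$. Also $h-Th=v$. With $h_y=h(\cdot-y)$, this gives
$$\mathbb E_{\mathcal S}\,v(L_n-y)=\mathbb E_{\mathcal S}\,h_y(L_n)-\mathbb E_{\mathcal S}\,h_y(L_{n+1})+D_n(h_y).$$
By (3), $L_n\to\infty$ in $\mathbb P_{\mathcal S}$-probability, so $\mathbb E_{\mathcal S}h_y(L_n)\to0$ as $n\to\infty$. Summing over $n$, we get
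$$\sum_{n\ge0}\mathbb E_{\mathcal S}\,v(L_n-y)=h(-y)+\sum_{n\ge0}D_n(h_y).$$

As $y\to\infty$, $h_y$ converges boundedly and pointwise to a constant, so $D_n(h_y)\to0$ for each $n$. Lemma 3 with $q=0$ gives $|D_n(h_y)|\le C\rho^n$ uniformly in $y$. The right side therefore tends to $\mu^{-1}\int v$. Approximating $\mathbf 1_I$ from above and below by such functions $v$ proves (b). ∎

### (c) The Edgeworth expansion

Put $m=r-2$ and $p'=1+2(p-1)/r$. Then
$$(1+|X|)^mY^{p'}=\big((1+|X|)^rY\big)^{m/r}(Y^p)^{2/r}\le(1+|X|)^rY+Y^p.$$
The right side is integrable, since $\mathbb E[Y\mid Q]=1$. So (M$_m$) holds. Theorem 1 and $\phi_n(0)=\phi(0)=1$ give $\phi\in C^m[-\eta,\eta]$ and $|\phi_n(s)-\phi(s)|\le C\rho^n|s|$ for $|s|\le\eta$.

*The polynomials.* The nonlattice assumption gives $\sigma>0$. Near $0$, the function $\Lambda=\log\lambda$ is $C^r$, and Taylor's formula gives
$$\Lambda(s)=i\mu s+\sigma^2s^2\big(\omega(s)-\tfrac12\big),\qquad \omega(s)=\sigma^{-2}\int_0^1(1-x)\big(\Lambda''(xs)+\sigma^2\big)\,dx .$$
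Here $\omega\in C^m$, $\omega(0)=0$ and $\omega'(0)=-i\kappa_3/(6\sigma^2)$. Decrease $\eta$ so that $|\omega|\le1/4$ on $[-\eta,\eta]$.

For a real parameter $t$, let $\Theta_t(s)=\phi(s)e^{t^2\omega(s)}$. For $k\le m$, the $k$-th derivative $\Theta_t^{(k)}(s)$ is $e^{t^2\omega(s)}$ times a polynomial in $t^2$ of degree at most $k$, whose coefficients are continuous in $s$. For $1\le k\le m$ we can therefore define numbers $a_{kj}$ and polynomials $P_k$ by
$$\frac{t^k\,\Theta_t^{(k)}(0)}{k!\,\sigma^k}=\sum_{j=k}^{3k}a_{kj}(it)^j,\qquad P_k=\sum_{j=k}^{3k}a_{kj}H_{j-1},\tag{9}$$
where $H_j=(-1)^j\psi^{(j)}/\psi$ are the Hermite polynomials. The $a_{kj}$ are real because $\overline{\Theta_t(s)}=\Theta_t(-s)$. The identity $\Theta_t'(0)=ib+t^2\omega'(0)$ gives the stated formula for $P_1$.

Let $G_n=\Psi-\psi\sum_{k=1}^mn^{-k/2}P_k$, and let $\gamma_n$ be the Fourier transform of $G_n'$. From now on $s=t/(\sigma\sqrt n)$. Since $(\psi H_{j-1})'=-\psi H_j$, and $\psi H_j$ has Fourier transform $(it)^je^{-t^2/2}$, we have
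$$\gamma_n(t)=e^{-t^2/2}\sum_{k=0}^m\frac{\Theta_t^{(k)}(0)}{k!}\,s^k.$$
On the other hand, for $|s|\le\eta$,
$$\chi_n(t)=e^{-t^2/2}\,\phi_n(s)\,e^{t^2\omega(s)}.$$

Apply Esseen's inequality with $\tau=Nn^{m/2}$. Its last term is at most $CN^{-1}n^{-m/2}$, with $C$ independent of $N$. It therefore suffices to show that the integral is $o(n^{-m/2})$ for each fixed $N$.

*The range $|s|\le\eta$.* Taylor's formula for $\Theta_t$ gives
$$n^{m/2}\,\frac{|\chi_n(t)-\gamma_n(t)|}{|t|}\le Cn^{m/2}\rho^ne^{-t^2/4}+C|t|^{m-1}e^{-t^2/2}\sup_{|x|\le|s|}\big|\Theta_t^{(m)}(x)-\Theta_t^{(m)}(0)\big|.$$
The right side tends to $0$ for fixed $t$, and it is at most $C(1+|t|)^{3m}e^{-t^2/4}$. By dominated convergence, this range contributes $o(n^{-m/2})$.

*The range $\eta<|s|\le Nn^{(m-1)/2}/\sigma$.* Here $|\lambda(s)|\le\beta$ for some $\beta<1$ independent of $n$. For $m=1$ this follows from the nonlattice assumption and compactness; for $m\ge2$ we also use Cramér's condition. We may take $\beta\ge\rho$, with $\rho$ as in (8). Iterating $u_{n+1}=\lambda u_n+R_n$ gives
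$$|\chi_n(t)|=\Big|\lambda(s)^n+\sum_{k=0}^{n-1}\lambda(s)^{n-1-k}R_k(s)\Big|\le Cn(1+|s|)\beta^{n-1}.$$
Also $|\gamma_n(t)|\le Ce^{-t^2/4}\le Ce^{-\eta^2\sigma^2n/4}$. The length of the range is polynomial in $n$, so its contribution is exponentially small. ∎

**Remark (the polynomials in [4]).** The polynomials in such an expansion are unique, so our $P_k$ is the polynomial called $Q_{k+2}$ in [4]. Their description in Theorem 2.3 of the arXiv version needs three corrections.

1. The degree of $P_k$ is at most $3k-1$, rather than $k+1$. It equals $3k-1$ when $\kappa_3\ne0$, because $a_{k,3k}=(\kappa_3/(6\sigma^3))^k/k!$.
2. As in the proof given there, the coefficients are determined by derivatives of $\phi$ and $\lambda$ at $0$, rather than by moments of $Z_1$ and $A$.
3. The $n^{-1/2}$ term displayed there for $r=3$ has the opposite sign. Our sign agrees with [9], and with the classical expansion in the case $Z_n=e^{S_n}$.
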